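# Prime models over loose trees by edge contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Baldwin–Shelah theorem on prime models over locally free loose trees. A finite free tree splits at every edge, so any edge can be contracted to any prime model over its two ends. One transfinite induction, absorbing one node at a time, then proves the theorem. The original proof tacitly uses a property of prime models over chains. We state it explicitly and show by a counterexample that the theorem is false without it.

## 1. Introduction

The main theorem of Baldwin and Shelah [1, §III.2, Conditions 1 and 2 and the Conclusion] concerns a locally free loose tree of models in an adequate class, indexed by a subtree of $\lambda^{<\omega}$. It makes three assertions:

1. There is a compatibility prime model over the tree.
2. Collapsing an ideal to such a prime model leaves a locally free tree.
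3. The tree is free under every enumeration.

The only proof I know in this generality is the original one. It reorders enumerations by adjacent transpositions, proves an omission lemma and a substitution lemma, and deduces an extension theorem for witnessing sequences. It then proves a "key lemma" for limit stages and ends with a simultaneous induction on cardinality for (1) and (2). Related later work assumes more. Grossberg and Lessmann [4] take primary models over independent trees as an axiom. Cheung [3] proves a reordering theorem for abstract elementary classes with absolutely minimal amalgams.

**A tacit hypothesis.** The proof in [1] uses the following property without listing it.

> **(S)** Every embedding of a chain into a model extends to any canonically prime model over that chain.

It is used there when the limit models $N_\alpha$ are chosen *inside the given model*, and when the maps $g_\alpha$ are continued through limit stages. The listed axioms give this only within one compatibility class. Property (S) holds in every class that is smooth in the sense of [2]. Without it the printed theorem is false (Section 5), so we prove the theorem with (S) made explicit and nothing else added.

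**What is new.**

- The proof (Sections 3 and 4) consists of three short lemmas and one induction along an enumeration. It uses only the axioms, and quotes no result of [1].
- We obtain (2) for *every* choice of compatibility prime model inside the ambient model. The main step, Theorem A, does not use (S).
- We construct an adequate class in which a countable locally free tree has no compatibility prime model.

Lemma 1 combines the two transitivity theorems of [1, §II.2], using the argument given there for primality. The extra leaf in our limit step is adapted from the key lemma of [1]. Working with unrooted labelled trees is suggested by trees of groups [5].

## 2. Setting and statement

### Axioms

We recall the axioms of an *adequate class* $\mathbf K$, with the labels of [1]. All notions are invariant under isomorphism. The submodel relation $\le$ is a partial order that implies substructure, and if $A\subseteq C$ and $A,C\le N$ then $A\le C$ (A0–A3). An *embedding* is an isomorphism onto a $\le$-submodel.

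Write "$A\downarrow_B C$ in $N$" for $\mathrm{NF}(B,A,C,N)$. This relation is symmetric in $A$ and $C$, and it implies $B\le A\le N$, $B\le C\le N$ and $A\cap C=B$ (C1, C6, C7). A *free pair over $B$* is a pair of embeddings $g:A\to N'$, $h:C\to N'$ that agree on $B$ and satisfy $gA\downarrow_{gB}hC$ in $N'$.

- **Existence (C2).** If $B\le A$ and $B\le C$, there is such a free pair.
- **Monotonicity (C3).** If $A\downarrow_BC$ and $B\le C'\le C$, then $A\downarrow_BC'$. Independence is unaffected by extending $N$, or by shrinking it to a submodel containing $A\cup C$. So we usually omit "in $N$".
- **Primes (D1).** If $A\downarrow_BC$ in $N$, there is $P\le N$ containing $A\cup C$ such that every free pair on $A,C$ over $B$ extends to an embedding of $P$. We write $P=A*_BC$ to say that $A\downarrow_BC$ and $P$ is such a model. No uniqueness is implied.
- **Base extension (D2).** If $A\downarrow_BY$ in $N$, $B\le C\le Y$ and $P=A*_BC\le N$, then $P\downarrow_CY$.
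- **Chains (Ch1, Ch2).** There is a predicate "canonically prime over a chain". A chain is *$\mathbf K$-continuous* if each limit term is canonically prime over the earlier terms. The chains having a canonically prime model are exactly the $\mathbf K$-continuous ones. Such a model embeds over the chain into every model with which it can be amalgamated over the chain.
- **Continuity (L1).** Let $(P_\alpha)_{\alpha\le\delta}$ be $\mathbf K$-continuous in $N$, with $\delta$ a limit and $\beta<\delta$. If $X\downarrow_{P_\beta}P_\alpha$ for $\beta\le\alpha<\delta$, then $X\downarrow_{P_\beta}P_\delta$.

In [1], L1 is printed for $\beta=0$ and applied to final segments, as here. The appendix checks that the two forms are equivalent under (S).

The remaining axioms are not used in our proof. They say that a Löwenheim–Skolem number exists (A4), and that any two free amalgams of a triple can be amalgamated over it (C5).

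By C3, embeddings preserve and reflect independence. Hence C2 gives $B\downarrow_BC$ whenever $B\le C$. It also gives amalgamation in this form:

> **(Am)** If $P\le N$ and $h:P\to Q$ is an embedding, there are $N^*\ge N$ and an embedding $k:Q\to N^*$ with $kh=\mathrm{id}_P$.

### Trees

A *labelled tree in $N$* is a graph-theoretic tree with a model $M_v\le N$ at each vertex and a model $B_e\le M_u,M_v$ at each edge $e=uv$. If the tree has a root $r$, write $t^-$ for the predecessor of $t\ne r$, and $B_t$ for the label of the edge $t^-t$. The *loose trees* of [1] are the rooted labelled trees with $B_t=M_t\cap M_{t^-}$.

Let $\mathcal M$ be a rooted labelled tree in $N$. An *ideal* is a subtree containing $r$. An *enumeration* of an ideal $I$ is a list $(t_\alpha)_{\alpha<\gamma}$ of $I\setminus\{r\}$, without repetition, such that each
$$I_\alpha=\{r\}\cup\{t_\beta:\beta<\alpha\}$$
is an ideal. One always exists: list the nodes level by level.

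A *witnessing chain* for the enumeration is a $\mathbf K$-continuous chain $(P_\alpha)_{\alpha\le\gamma}$ in $N$ with
$$P_0=M_r,\qquad M_{t_\alpha}\le P_{\alpha+1},\qquad M_{t_\alpha}\downarrow_{B_{t_\alpha}}P_\alpha .$$
It is a *construction over $I$* if moreover $P_{\alpha+1}=M_{t_\alpha}*_{B_{t_\alpha}}P_\alpha$ for all $\alpha<\gamma$.

A tree is *free in $N$ under an enumeration* if that enumeration has a witnessing chain in $N$. It is *locally free in $N$* if every finite ideal is free in $N$ under some enumeration. Freeness under one enumeration implies local freeness: pass to a finite subchain and use monotonicity.

A *free embedding* of $\mathcal M$ into $N'$ is a family of embeddings $g_t:M_t\to N'$ such that $g_t$ and $g_{t^-}$ agree on $B_t$, and the image tree, labelled by $g_tM_t$ and $g_tB_t$, is locally free in $N'$.

A model $P$ in which $\mathcal M$ is locally free is *prime over $\mathcal M$* if every free embedding extends to $P$. It is *compatibility prime* (LFP in [1]) if this holds whenever $P$ and $N'$ can be amalgamated over $\mathcal M$ via $g$. Such compatible $g$ preserve intersections, so this agrees with the definition in [1].

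Finally, suppose $P\le N$ contains $M_t$ for all $t$ in an ideal $I$. Let $\mathcal M[I,P]$ be the tree obtained by collapsing $I$ to a root labelled $P$, keeping all other labels. If $\mathcal M[I,P]$ is locally free, C7 shows that its edge labels are the intersections of adjacent models. It is then the loose tree denoted $\underline M_I(P/\langle\,\rangle)$ in [1].

### Results

Let $\mathbf K$ be adequate, and let $\mathcal M$ be a rooted labelled tree of any cardinality, for example a loose tree, that is locally free in $N$.

**Theorem A.** *If $(P_\alpha)_{\alpha\le\gamma}$ is any construction in $N$ over an ideal $I$, then $\mathcal M[I,P_\gamma]$ is locally free in $N$.*

**Theorem B (the Baldwin–Shelah theorem).** *Assume (S).*

1. *Some $P\le N$ is prime, and hence compatibility prime, over $\mathcal M$.*
2. *For each ideal $I$ there is a compatibility prime model $P\le N$ over $\mathcal M|I$. For every such $P$, the tree $\mathcal M[I,P]$ is locally free in $N$.*
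3. *$\mathcal M$ is free in $N$ under every enumeration.*

## 3. Finite trees

Models are submodels of $N$ unless stated otherwise.

**Lemma 1 (pasting).**

(a) *If $P=A*_BC$ and $Z=P*_CY$, then $Z=A*_BY$.*

(b) *If $A\downarrow_BC$, $A\cup C\subseteq X$ and $X\downarrow_CY$, then $A\downarrow_BY$.*

*Proof.* (a) Let $g:A\to N'$, $h:Y\to N'$ be a free pair over $B$. The pair $g,h|C$ is also free, so it extends to an embedding $k$ of $P$. Base extension in $N'$ gives $kP\downarrow_{hC}hY$, so $k,h$ extend to an embedding of $Z$. Thus every free pair $g,h$ extends to $Z$. Such a pair exists by C2, and embeddings reflect independence, so also $A\downarrow_BY$.

(b) Choose $P=A*_BC$ inside $X$. Then $P\downarrow_CY$. Choose $Z=P*_CY$ and apply (a). ∎

We now forget the root. A *listing* of a finite labelled tree $S$ is an ordering $v_0,\dots,v_n$ of its vertices in which each $v_i$, $i\ge1$, is joined to an earlier vertex by an edge $e_i$. This edge is unique. A witnessing chain in $X$ is then a chain $Q_0\le\dots\le Q_n\le X$ with
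$$M_{v_i}\le Q_i\quad(i\ge0),\qquad M_{v_i}\downarrow_{B_{e_i}}Q_{i-1}\quad(i\ge1).$$
By monotonicity one can always shrink $Q_0$ to $M_{v_0}$, as required in Section 2.

We define *decomposable* by recursion on the number of vertices. A one-vertex tree is decomposable in $X$ if its label is a submodel of $X$. A larger tree $S$ *splits at the edge $e$ in $X$* if the two components of $S-e$ are decomposable in models $X_1,X_2\le X$ with $X_1\downarrow_{B_e}X_2$. It is decomposable in $X$ if it splits at some edge in $X$.

**Lemma 2 (splitting).** *For a finite labelled tree $S$ in $X$, the following are equivalent.*

(i) *Some listing has a witnessing chain in $X$.*

(ii) *$S$ is decomposable in $X$.*

(iii) *$S$ splits at every edge in $X$.*

(iv) *Every listing has a witnessing chain in $X$.*

*Proof.* We use induction on $|S|$, for all $X$ at once. The one-vertex case and (iv)⇒(i) are trivial.

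(i)⇒(ii). By induction $S-v_n$ is decomposable in $Q_{n-1}$. So $Q_{n-1}$ and $M_{v_n}$ split $S$ at $e_n$.

(ii)⇒(iii). Let $S$ split at $e$, with components $S_1,S_2$ decomposable in $X_1,X_2$ and $X_1\downarrow_{B_e}X_2$. Let $d$ be another edge, say in $S_1$. By induction, the components $R,R'$ of $S_1-d$ are decomposable in models $U,V\le X_1$ with $U\downarrow_{B_d}V$. Name them so that $R'$ contains an end of $e$.

Then $B_e\le V$, so we can choose $W=X_2*_{B_e}V$ inside $X$. Base extension gives $X_1\downarrow_VW$, and Lemma 1(b) gives $U\downarrow_{B_d}W$. The components of $S-d$ are $R$ and $R'\cup S_2$. The first is decomposable in $U$, and the second splits at $e$ in $W$. So $S$ splits at $d$.

(iii)⇒(iv). The last vertex $v_n$ of a listing is a leaf. Split at $e_n$, with $S-v_n$ decomposable in $X_1$ and $M_{v_n}\le X_2$. By induction, $v_0,\dots,v_{n-1}$ has a witnessing chain in $X_1$. Monotonicity gives $M_{v_n}\downarrow_{B_{e_n}}Q_{n-1}$, so we may append $Q_n=X$. ∎

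Call $S$ *free in $X$* if these conditions hold.

**Lemma 3 (contraction).** *Let $S$ be finite and free in $N$, and let $e=uv$ be an edge. Then $M_u\downarrow_{B_e}M_v$. For **every** $P=M_u*_{B_e}M_v\le N$, contracting $e$ to a vertex labelled $P$ gives a tree that is free in $N$.*

*Proof.* Split at $e$. The components $S_u\ni u$ and $S_v\ni v$ are free in models $X$ and $Y$ with $X\downarrow_{B_e}Y$. Monotonicity gives $M_u\downarrow_{B_e}Y$, and hence the first assertion. By base extension,
$$P\downarrow_{M_v}Y.$$
Choose $Z=P*_{M_v}Y$. Lemma 1(a) gives $Z=M_u*_{B_e}Y$. By base extension on the other side,
$$Z\downarrow_{M_u}X.$$

Subdivide $e$ by a new vertex $p$ labelled $P$, and label the edges $up$ and $pv$ by $M_u$ and $M_v$. The first display shows that $S_v\cup\{p\}$ is free in $Z$. The second then shows that the whole subdivided tree is free in $N$.

Take a witnessing chain for a listing that begins $p,u,v$, and delete its first two terms. What remains is a witnessing chain for the contracted tree. ∎

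**Corollary 4.** *If $S$ is finite and free in $N$, it is free in every $X\le N$ containing its labels.*

*Proof.* Fix a listing and contract $e_1,e_2,\dots$ in turn, choosing each prime model inside $X$. These models, preceded by $M_{v_0}$, form a witnessing chain. ∎

## 4. Proofs of the theorems

### Proof of Theorem A

We show by induction on $\alpha\le\gamma$ that $\mathcal M_\alpha=\mathcal M[I_\alpha,P_\alpha]$ is locally free in $N$. For $\alpha=0$ this is the hypothesis.

*Successor step.* Every finite ideal of $\mathcal M_{\alpha+1}$ is obtained from a finite ideal of $\mathcal M_\alpha$ by contracting the edge between the root and $t_\alpha$, with new label $P_{\alpha+1}$. Apply Lemma 3.

*Limit step.* Let $\delta\le\gamma$ be a limit and let $F$ be a finite ideal of $\mathcal M_\delta$. Choose $\beta<\delta$ so that $I_\beta$ contains the original predecessors of the finitely many neighbours of the root in $F$. For $\beta\le\alpha\le\delta$, let $S_\alpha$ be $F$ with its root labelled $P_\alpha$. If $\alpha<\delta$, this is a finite ideal of $\mathcal M_\alpha$, so it is free. We must show that $S_\delta$ is free.

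Let $S_\alpha^+$ be $S_\beta$ with one extra leaf labelled $P_\alpha$, attached to the root by an edge labelled $P_\beta$. Then
$$S_\alpha\text{ is free}\iff S_\alpha^+\text{ is free}.$$
To see this, list $S_\alpha$ starting at its root, and list $S_\alpha^+$ in the same way with the extra leaf put in front. Since $P_\beta\downarrow_{P_\beta}P_\alpha$, we pass between witnessing chains by repeating or deleting the first term.

Use Lemma 3 to contract the edges of $S_\beta$ one at a time, until a single vertex remains. Call its label $X$. By Corollary 4, $S_\beta$ is free in $X$.

For $\beta\le\alpha<\delta$, make the same contractions, *with the same prime models*, in $S_\alpha^+$. By Lemma 3 the resulting two-vertex tree is free, so
$$X\downarrow_{P_\beta}P_\alpha .$$
Since $X$ does not depend on $\alpha$, L1 gives $X\downarrow_{P_\beta}P_\delta$. Thus $S_\delta^+$ splits at its extra edge. So $S_\delta^+$ is free, and so is $S_\delta$. ∎

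Applying Theorem A to two-vertex ideals gives, for any construction $(P_\xi)_{\xi\le\alpha}$ over $I_\alpha$,
$$M_t\downarrow_{B_t}P_\alpha\qquad\text{whenever }t\notin I_\alpha\text{ and }t^-\in I_\alpha. \tag{$\dagger$}$$

### Proof of Theorem B

**(3)** Fix any enumeration $(t_\alpha)_{\alpha<\gamma}$ of the whole tree. We build a construction in $N$, starting from $P_0=M_r$. At a successor stage, $(\dagger)$ lets us choose $P_{\alpha+1}=M_{t_\alpha}*_{B_{t_\alpha}}P_\alpha\le N$. At a limit stage, Ch2 gives a canonically prime model, and (S) places it inside $N$. The result is a witnessing chain.

**(1)** Let $P=P_\gamma$. By Corollary 4, $\mathcal M$ is locally free in $P$. Given a free embedding $g$ into $N'$, we build increasing embeddings $h_\alpha:P_\alpha\to N'$ that extend $g_t$ for all $t\in I_\alpha$. Put $h_0=g_r$, and use (S) at limits.

Suppose $h_\alpha$ is given, and let $t=t_\alpha$. The chain $(h_\alpha P_\xi)_{\xi\le\alpha}$ is a construction over $I_\alpha$ for the image tree in $N'$. So $(\dagger)$, applied to that tree, says that $g_t,h_\alpha$ is a free pair over $B_t$. It therefore extends to an embedding $h_{\alpha+1}$ of $P_{\alpha+1}$. Finally, $h_\gamma$ extends $g$.

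**(2)** Applied to $\mathcal M|I$, the preceding argument gives a construction over $I$ whose last model $Q\le N$ is prime over $\mathcal M|I$. By Theorem A, $\mathcal M[I,Q]$ is locally free.

Now let $P\le N$ be any compatibility prime model over $\mathcal M|I$. Both $P$ and $Q$ lie in $N$, so there is an embedding $h:P\to Q$ over $\mathcal M|I$. Take $N^*$ and $k$ as in (Am). Then $k$ fixes $\mathcal M|I$, so it carries our construction to a construction over $I$ in $N^*$ ending in $kQ\ge P$.

By Theorem A, $\mathcal M[I,kQ]$ is locally free in $N^*$. The same witnessing chains, for listings starting at the root, serve for $\mathcal M[I,P]$. By Corollary 4, this tree is locally free in $N$. ∎

## 5. The theorem is false without (S)

This section is not needed for the proofs above. It justifies the correction to the statement.

**Theorem C.** *There is an adequate class with a countable locally free loose tree over which there is no compatibility prime model, via any embedding.*

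**Germs.** A *graph* here is a loopless multigraph, and subgraphs need not be induced. A graph is *complete* if any two distinct vertices are joined by at least one edge.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$, and an ultrafilter $\mathcal W$ on $[\omega]^2$ containing $[A]^2$ for every $A\in\mathcal U$. A *pattern* in $G$ is a function $x$ from some $D\in\mathcal W$ to the edges of $G$ such that, for some map $v:\bigcup D\to V(G)$, each edge $x(\{m,n\})$ joins $v(m)$ and $v(n)$. A *germ* is a class of patterns modulo agreement on a set in $\mathcal W$. Let $\Gamma(G)$ be the set of germs.

A germ belongs to a subgraph exactly when $\mathcal W$-almost all its values do. Hence
$$\Gamma(G\cup H)=\Gamma(G)\cup\Gamma(H),\qquad \Gamma(G\cap H)=\Gamma(G)\cap\Gamma(H).$$
A complete graph with infinitely many vertices has a germ. A bipartite graph has none. Indeed, any partition of $\omega$ into two parts has a part $A\in\mathcal U$, and every $D\in\mathcal W$ meets $[A]^2$.

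**The class.** A model is a complete graph $G$, possibly empty, with a colouring $\Gamma(G)\to\{0,1\}$. Submodels are complete subgraphs with the restricted colouring. For submodels $A,B,C$ of a model, put $A\downarrow_BC$ if and only if $A\cap C=B$. By recursion on the length of the chain, define the canonically prime model over a $\mathbf K$-continuous chain to be the union of its graphs, with all new germs coloured $0$.

These models are ordinary structures in a countable vocabulary. The elements are the vertices, the edges, the patterns and one constant. There are predicates for these sorts, for incidence, and for the patterns whose germ has colour $1$. For each $p\in[\omega]^2$ there is a function $x\mapsto x(p)$, with the constant as default value. Close the class under isomorphism. Then $\le$ is the substructure relation, and $A\cap C=B$ holds for the structures exactly when it holds for their graphs.

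**Gluing.** Suppose models $G,H$ overlap in a common subgraph, not necessarily complete, on whose germs their colourings agree. Form $G+H$ from $G\cup H$ by adding one edge between each pair of nonadjacent vertices. The new edges run between $V(G)\setminus V(H)$ and $V(H)\setminus V(G)$, so they form a bipartite graph. Therefore $\Gamma(G+H)=\Gamma(G)\cup\Gamma(H)$, and $G+H$ is a model extending both $G$ and $H$.

**The axioms.** A0–A3, C1, C3, C6 and C7 are immediate.

- *A4.* Any set of at most $2^{\aleph_0}$ elements involves at most that many vertices and edges. These lie in a complete subgraph of size at most $2^{\aleph_0}$, which has at most $2^{\aleph_0}$ patterns.
- *C2.* Make $A$ and $C$ disjoint over $B$, and take $A+C$.
- *C5.* Given two free amalgams $H,H'$ of $A,C$ over $B$, rename so that their graphs intersect in $A\cup C$. Their colourings agree on $\Gamma(A\cup C)=\Gamma(A)\cup\Gamma(C)$. Take $H+H'$.
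- *D1.* The model $A+C$ embeds over $A\cup C$ into any free amalgam: send each new edge to any edge with the same ends. Colours are preserved because there are no new germs.
- *D2.* Let $A\cap Y=B\le C\le Y$ and $P=A*_BC$. Then $P$ embeds in $A+C$ over $A\cup C$. So $P$ has no vertices outside $A\cup C$, and each of its edges outside $A\cup C$ has an end in $A\setminus B$, hence outside $Y$. Thus $P\cap Y=C$.
- *Ch1, Ch2, L1.* Canonically prime models exist by definition, and the graph of such a model $P$ is the union of the graphs in the chain. This gives L1. If $P$ and $H$ are amalgamated over the chain, then $P\le H$ inside the amalgam. This gives Ch1.

**The tree.** Label the root by the empty graph. Give it countably many successors, labelled by distinct single vertices $a_n$, $n<\omega$. This loose tree is locally free in every model containing the $a_n$, as the induced subgraphs on finitely many of them show. Any free embedding keeps the $a_n$ distinct.

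Suppose $P$ is compatibility prime over this tree. After renaming, $P$ contains the $a_n$. So $P$ has a germ, say of colour $i$. Let $H$ be a complete graph on the $a_n$ that shares no edge with $P$, and give all its germs colour $1-i$.

The graph $P\cap H$ has no edges, so $P+H$ amalgamates $P$ and $H$ over the tree. The tree is locally free in $H$, so $P$ must embed in $H$. But $H$ has no germ of colour $i$, a contradiction. ∎

In this example canonically prime models are unique, so adding the uniqueness axiom Ch3 of [1] does not rescue the theorem. Nor is it enough to require that canonically prime models exist inside every model containing the chain. If we declare *every* colouring of the union that extends the given ones to be canonically prime, that requirement holds and the proof above is unchanged.

## Appendix. Final segments in L1

Assume (S), and assume L1 only for $\beta=0$. Let $(P_\alpha)_{\alpha\le\delta}$, $\beta$ and $X$ satisfy the hypotheses of L1 as stated in Section 2.

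By Ch2 and (S), recursively choose a $\mathbf K$-continuous chain $(P'_\alpha)_{\beta\le\alpha\le\delta}$ with $P'_\alpha\le P_\alpha$, and with equality at $\beta$ and at successors. By (S), there is an embedding $h:P_\delta\to P'_\delta$ fixing every $P_\alpha$, $\alpha<\delta$. Take $N^*$ and $k$ as in (Am). Then $k$ also fixes these models.

Replacing $P'_\delta$ by $kP'_\delta$ therefore gives a $\mathbf K$-continuous chain in $N^*$ that starts at $P_\beta$. The printed form of L1 gives $X\downarrow_{P_\beta}kP'_\delta$. Since $P_\delta\le kP'_\delta$, monotonicity gives $X\downarrow_{P_\beta}P_\delta$. ∎

## References

1. J. T. Baldwin and S. Shelah, *The primal framework I*, Ann. Pure Appl. Logic 46 (1990), 235–264. arXiv:math/9201241.
2. J. T. Baldwin and S. Shelah, *The primal framework II: smoothness*, Ann. Pure Appl. Logic 55 (1991), 1–34. arXiv:math/9201246.
3. H. J. Cheung, *Notions of amalgamation for AECs and categoricity*, arXiv:2104.13867.
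4. R. Grossberg and O. Lessmann, *Abstract decomposition theorem and applications*, arXiv:math/0509707.
5. J.-P. Serre, *Trees*, Springer, 1980.
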